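\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Positivity of the $q$-Kibble--Slepian kernel]{Positivity of the $q$-analogue of the Kibble--Slepian formula in $n$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szab\l owski showed that the $3$ dimensional Kibble--Slepian series, with $q$-Hermite polynomials in place of Hermite ones, need not be a probability density. We give necessary and sufficient conditions in every dimension. The series is a density for all $q\in(-1,1)$ and all correlations with $|\rho_{ij}|\le R_{ij}$ if and only if there are numbers $w_i>1$ with $\prod_{j\ne i}(1+R_{ij}w_iw_j)\le(w_i-1)^2$. In dimension $3$ we describe explicitly all correlation matrices that give a density for every $q$. For a fixed $q\ge0$ and nonpositive correlations, positivity in dimension $n$ is decided by the first zero of one power series. For each fixed $q\in(-1,1)$ the largest uniform bound on the correlations that guarantees positivity is asymptotic to $\gamma(q)/n$, and we find $\gamma(q)$. We also show that for correlations of arbitrary signs positivity cannot be decided at the vertices of the supporting cube.
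\end{abstract}

\maketitle

\section{Introduction}

The formula of Kibble \cite{Kibble} and Slepian \cite{Slepian} expands the $n$ dimensional Normal density in powers of the correlation coefficients $\rho_{ij}$. The coefficients of the expansion are products of Hermite polynomials, and for $n=2$ it is the Poisson--Mehler formula. Each ingredient has a $q$-analogue, so one can form a function $f_{nD}$ that is supported on a cube and has integral $1$, $q$-Normal marginals and covariances $\rho_{ij}$. For $n=2$ it is always a density.

Szab\l owski \cite{Sz} studied $f_{3D}$ and expanded it in Al-Salam--Chihara polynomials. He found that it is a density if $\rho_{12}=\rho_{13}\rho_{23}$. His main theorem exhibits negative values on the surface $\rho_{12}=q\rho_{13}\rho_{23}$, and the first of his open problems concerns higher dimensions. Later he summed $f_{nD}$ for $q=0$ and every $n$ \cite{SzCheb}. For $n=3$ the moments of $f_{3D}$ are those of a noncommutative $q$-Gaussian triplet. In that language the Markov case goes back to Bo\.zejko, K\"ummerer and Speicher \cite{BKS}, and Bryc \cite{Bryc} obtained necessary conditions of Bell's type from conditional variances.

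Since $f_{3D}$ is a marginal of $f_{nD}$, negative values occur in all dimensions $n\ge3$. Our aim is to find exactly where they begin. Theorem \ref{fixed} does this for every $n$, each $q\in[0,1)$ and nonpositive correlations, and it shows that these signs are the worst ones. Theorem \ref{allq} gives an algebraic condition that is necessary and sufficient for positivity on a box $|\rho_{ij}|\le R_{ij}$ over the whole range $-1<q<1$. Theorem \ref{three} gives such a condition for each individual $3\times3$ matrix. Theorem \ref{const} determines the threshold in high dimensions for each fixed $q\in(-1,1)$. We do not obtain a criterion for every individual matrix and every fixed $q$. Proposition \ref{vertex} shows that the natural candidate for one is false.

Viewing $q$-Hermite polynomials as moments is an idea of Ismail and Stanton \cite{IS}. The form of Theorem \ref{fixed}, and the use of Pringsheim's theorem in its proof, are borrowed from the treatment by Scott and Sokal \cite{SS} of Shearer's theorem \cite{Sh} on the independence polynomial. The condition in Theorem \ref{allq} plays the part of the Lov\'asz local lemma in that theory.

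Section \ref{aux} contains the notation and the tools. The results are stated in Section \ref{main}, and Section \ref{open} lists what remains open. The longer proofs are collected in Section \ref{proofs}.

\section{Notation and auxiliary results\label{aux}}

Throughout, $-1<q<1$ and $J=[-2,2]$. We write $(a)_k=\prod_{j=0}^{k-1}(1-aq^j)$ for $0\le k\le\infty$, and $[k]_q!=(q)_k/(1-q)^k$. Define polynomials $G_k$ by $G_{-1}=0$, $G_0=1$ and
\begin{equation}
G_{k+1}(y)=yG_k(y)-(1-q^k)G_{k-1}(y).\label{G}
\end{equation}
The $q$-Hermite polynomials of \cite{Sz} are $H_k(x|q)=(1-q)^{-k/2}G_k(x\sqrt{1-q})$, and $f_N(x|q)$ denotes the probability density that makes them orthogonal. We use the following classical facts, for which see \cite[Section 13.1]{Ismail} and \cite[Section 2]{Sz}.

\begin{lemma}\label{known}
i) $G_k(2\cos\theta)=\sum_{j=0}^k\frac{(q)_k}{(q)_j(q)_{k-j}}e^{i(k-2j)\theta}$. In particular $\sup_J|G_k|=O(k+1)$.

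ii) There is a probability measure $\nu$ on $J$, with a density that is positive inside $J$, such that $\int G_kG_l\,d\nu=(q)_k\delta_{kl}$. Moreover
\[
\int G_{j+k}G_{i+k}G_{i+j}\,d\nu=\frac{(q)_{j+k}(q)_{i+k}(q)_{i+j}}{(q)_i(q)_j(q)_k},\qquad i,j,k\ge0,
\]
and all other integrals of products of three $G$'s vanish.

iii) For $y\in J$ and $|t|<1$,
\[
\varphi(y|t):=\sum_{k\ge0}\frac{t^k}{(q)_k}G_k(y)=\prod_{j\ge0}\frac1{1-ytq^j+t^2q^{2j}}.
\]

iv) For $-1<\tau<1$ the kernel $p_\tau(y,z)=\sum_{k\ge0}\tau^kG_k(y)G_k(z)/(q)_k$ is strictly positive on $J^2$.
\end{lemma}

By an \emph{array} we mean a family $\rho=(\rho_{ij})$, $1\le i\ne j\le n$, with $\rho_{ij}=\rho_{ji}\in(-1,1)$. We call it positive definite if it becomes so when ones are put on the diagonal. Set
\begin{equation}
f_{nD}(x|\rho,q)=\prod_{i=1}^nf_N(x_i|q)\sum_{(k_{ij})}\ \prod_{i<j}\frac{\rho_{ij}^{k_{ij}}}{[k_{ij}]_q!}\prod_{i=1}^nH_{k_i}(x_i|q),\label{f}
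\end{equation}
where the $k_{ij}=k_{ji}$ run over the nonnegative integers and $k_i=\sum_{j\ne i}k_{ij}$. In the variables $y=x\sqrt{1-q}\in J^n$ the sum in (\ref{f}) is the continuous function
\[
K(y|\rho,q)=\sum_{(k_{ij})}\ \prod_{i<j}\frac{\rho_{ij}^{k_{ij}}}{(q)_{k_{ij}}}\prod_{i=1}^nG_{k_i}(y_i).
\]
We say that $\rho$ is \emph{$q$-admissible} if $K\ge0$ on $J^n$. Then $f_{nD}$ is a density with unit variances and covariances $\rho_{ij}$, so $\rho$ is positive definite. Otherwise $f_{nD}$ is negative on a set of positive Lebesgue measure. Since $G_k(-y)=(-1)^kG_k(y)$, admissibility is preserved by the \emph{sign changes} $\rho_{ij}\mapsto\epsilon_i\epsilon_j\rho_{ij}$, $\epsilon_i=\pm1$. We write $\mathbf 2=(2,\dots,2)$.

For $y\in J^n$ let $L_y$ be the linear functional given by
\[
L_y(\xi^m)=\prod_iG_{m_i}(y_i),\qquad \xi^m=\xi_1^{m_1}\cdots\xi_n^{m_n}.
\]
By Lemma \ref{known} i) it can be applied term by term to any function holomorphic near the closed unit polydisc. Its action in the variable $\xi_i$ alone is denoted by $L^{(i)}$. Euler's identity $\sum u^k/(q)_k=1/(u)_\infty$ gives
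\[
K(y|\rho,q)=L_y(\Phi_\rho),\qquad\Phi_\rho(\xi)=\prod_{i<j}\frac1{(\rho_{ij}\xi_i\xi_j)_\infty}.
\]
When $K\ne0$ we put $\langle g\rangle_{y,\rho}=L_y(g\Phi_\rho)/L_y(\Phi_\rho)$.

\begin{lemma}\label{rec}
Let $n=1$. Let $\psi$ and $P=1+\sum_{l\ge1}\pi_l\xi^l$ be holomorphic near the closed unit disc, with $\psi(q\xi)=P(\xi)\psi(\xi)$. Put $I_k=L_y(\xi^k\psi)$ and $I_{-1}=0$. Then
\begin{equation}
I_{k+1}-yI_k+I_{k-1}=q^k\Big(I_{k-1}+\sum_{l\ge1}\pi_lI_{k+l-1}\Big),\qquad k\ge0.\label{I}
\end{equation}
If $I_0\ne0$, the quotients $M_k=I_k/I_0$ satisfy
\begin{equation}
M_k=U_k+\sum_{j=0}^{k-1}q^jU_{k-1-j}S_j,\qquad S_j=M_{j-1}+\sum_{l\ge1}\pi_lM_{j+l-1},\label{M}
\end{equation}
where $U_k=U_k(y/2)$ are the Chebyshev polynomials of the second kind.
\end{lemma}

\begin{proof}
By (\ref{G}), $G_{k+j+1}-yG_{k+j}+G_{k+j-1}=q^{k+j}G_{k+j-1}$. Multiply by the $j$-th Taylor coefficient $\psi_j$ of $\psi$ and sum over $j$. This gives (\ref{I}) with $\sum_j\psi_jG_{j-1}$ in place of $I_{-1}$. That quantity occurs only for $k=0$, where it cancels. Solving (\ref{I}) by variation of constants gives (\ref{M}).
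\end{proof}

Recall that $|U_k(y/2)|\le U_k(1)=k+1$ on $J$. We shall combine this with the identity
\begin{equation}
w^k=(k+1)+k(w-2)+\sum_{j=1}^{k-1}(k-j)(w-1)^2w^{j-1},\label{w}
\end{equation}
whose two sides agree for $k=0,1$ and have the same second differences in $k$.

For $\psi=\varphi(z|\tau\xi)$ we have $P=1-\tau z\xi+\tau^2\xi^2$. Hence (\ref{I}) gives
\begin{equation}
L_y\big(\xi^k\varphi(z|\tau\xi)\big)=p_\tau(y,z)\,Q_k(y|z,\tau),\label{LQ}
\end{equation}
where $Q_{-1}=0$, $Q_0=1$ and
\begin{equation}
(1-\tau^2q^k)Q_{k+1}=(y-\tau zq^k)Q_k-(1-q^k)Q_{k-1}.\label{Q}
\end{equation}
The $Q_k$ are rescaled Al-Salam--Chihara polynomials, and (\ref{LQ}) is also a case of \cite[Lemma 2]{Sz}. By induction,
\begin{equation}
|Q_k(y|z,\tau)|\le\big(6/(1-\tau^2)\big)^k,\qquad y,z\in J.\label{Qb}
\end{equation}

For $n=3$ we write $a=\rho_{23}$, $b=\rho_{13}$, $c=\rho_{12}$. In our scaling the expansion \cite[Proposition 1 ii)]{Sz} reads
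\begin{equation}
K=p_b(y_1,y_3)p_a(y_2,y_3)\sum_{k\ge0}\frac{\prod_{j=0}^{k-1}(c-abq^j)}{(q)_k}Q_k(y_1|y_3,b)Q_k(y_2|y_3,a).\label{ASC}
\end{equation}
By (\ref{LQ}) and the $q$-binomial theorem this is the same as
\begin{equation}
K=L_{(y_1,y_2)}(\Psi),\qquad\Psi=\varphi(y_3|b\xi_1)\,\varphi(y_3|a\xi_2)\frac{(ab\xi_1\xi_2)_\infty}{(c\xi_1\xi_2)_\infty}.\label{Psi}
\end{equation}

Our necessary conditions come from the next two lemmas.

\begin{lemma}\label{smooth}
Let $\rho$ be $q$-admissible, $\tau_1,\dots,\tau_n\in[0,1)$ and $\rho'_{ij}=\tau_i\tau_j\rho_{ij}$. For every $y\in J^n$ we have $K(y|\rho',q)>0$, and there is a random vector $Y$ in $J^n$ such that
\[
\langle\xi^m\rangle_{y,\rho'}=\mathbb E\prod_iQ_{m_i}(y_i|Y_i,\tau_i)\quad\text{for all }m.
\]
\end{lemma}

\begin{proof}
By orthogonality, $\Phi_{\rho'}(\xi)=\int K(z|\rho,q)\prod_i\varphi(z_i|\tau_i\xi_i)\,d\nu^{\otimes n}(z)$. So, by (\ref{LQ}),
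\[
L_y(\xi^m\Phi_{\rho'})=\int K(z|\rho,q)\prod_ip_{\tau_i}(y_i,z_i)Q_{m_i}(y_i|z_i,\tau_i)\,d\nu^{\otimes n}(z).
\]
The measure $K(z|\rho,q)\prod_ip_{\tau_i}(y_i,z_i)\,d\nu^{\otimes n}(z)$ is nonnegative and nonzero. Normalize it to get the law of $Y$.
\end{proof}

\begin{lemma}\label{limit}
Let $\rho$ be $q$-admissible for a sequence of values $q\to1$, and let $0<t<1$. Then there are $w_1,\dots,w_n>1$ with
\[
(w_i-1)^2=\prod_{j\ne i}(1-t\rho_{ij}w_iw_j),\qquad i=1,\dots,n.
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{smooth} with $y=\mathbf 2$ and all $\tau_i=\tau=\sqrt t$. The variables $(2-\tau Y_i)/(1-\tau^2)$ lie in $[2/(1+\tau),2/(1-\tau)]\subset(1,\infty)$. Along a subsequence they converge jointly in law to a vector $W$. By (\ref{Q}), $Q_k(2|z,\tau)\to((2-\tau z)/(1-\tau^2))^k$ uniformly in $z\in J$ as $q\to1$. Hence $\langle g\rangle_{\mathbf 2,t\rho}\to\mathbb Eg(W)$ for each polynomial $g$.

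Put $P_i(\xi)=\prod_{j\ne i}(1-t\rho_{ij}\xi_i\xi_j)$. Formula (\ref{I}) in the variable $\xi_i$, with $k=m_i+1$, yields
\[
\big\langle\xi^m\big((\xi_i-1)^2-q^{m_i+1}P_i\big)\big\rangle_{\mathbf 2,t\rho}=0.
\]
In the limit, $(W_i-1)^2-P_i(W)$ is orthogonal to all polynomials in $W$, itself included. So it vanishes almost surely.
\end{proof}

We turn to sufficient conditions. Let $\Psi$ be holomorphic and zero-free near the closed unit polydisc, with real Taylor coefficients and $\Psi(0)=1$. Fix $y\in J^n$, write $\Psi_\lambda(\xi)=\Psi(\lambda\xi)$ and define
\[
P_i=\frac{\Psi(\xi_1,\dots,q\xi_i,\dots,\xi_n)}{\Psi(\xi)},\qquad
M_{i,k}=\frac{L^{(i)}(\xi_i^k\Psi_\lambda)}{L^{(i)}(\Psi_\lambda)},\qquad
\mu_m=\frac{L_y(\xi^m\Psi_\lambda)}{L_y(\Psi_\lambda)}.
\]
We regard $M_{i,k}$ and $\mu_m$ as power series in $\lambda$. They obey two recursions. First, the $M_{i,k}$ satisfy (\ref{M}), where $\pi_l$ is the coefficient of $\xi_i^l$ in $P_i(\lambda\xi)$ and is therefore divisible by $\lambda^l$. Second, write
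\[
M_{i,k}=G_k(y_i)+\sum_{d\ge1}\sum_\alpha c_{d,\alpha}\lambda^d\xi^\alpha .
\]
The inner sums are finite and do not involve $\xi_i$. If $m_i=0$ and $e_i$ is the $i$-th unit vector, then applying $L^{(i)}$ first gives
\begin{equation}
\mu_{m+ke_i}=G_k(y_i)\mu_m+\sum_{d\ge1}\sum_\alpha c_{d,\alpha}\lambda^d\mu_{m+\alpha}.\label{mu}
\end{equation}

For $w\in(0,\infty)^n$ we use the submultiplicative norm
\[
\Big\|\sum g_{d,\alpha}\lambda^d\xi^\alpha\Big\|_w=\sum|g_{d,\alpha}|w^\alpha .
\]
A number in the subscript means that all $w_i$ equal that number. We write $f\ll g$ if every coefficient of $g$ is at least the modulus of the corresponding coefficient of $f$.

\begin{lemma}\label{crit}
Each of the following statements implies the next one.

i) For some $w\in(1,\infty)^n$ we have $\|P_i\|_w\le(w_i-1)^2$ for all $i$.

ii) For some $w\in(1,\infty)^n$ we have $\|M_{i,k}\|_w\le w_i^k$ for all $i,k$.

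iii) Every series $\mu_m$ converges absolutely at $\lambda=1$.

iv) $L_y(\Psi)>0$.
\end{lemma}

\begin{proof}
Let $\|\cdot\|_{w,d}$ be the norm of the part of degree at most $d$ in $\lambda$.

i)$\Rightarrow$ii). We prove $\|M_{i,k}\|_{w,d}\le w_i^k$ by induction on $d$ and, for fixed $d$, on $k$. We have $M_{i,0}=1$, and $\lambda$ divides $\pi_l$ for $l\ge1$. So the inductive hypothesis gives
\[
\|S_0\|_{w,d}\le\frac{\|P_i\|_w-1}{w_i}\le w_i-2,\qquad
\|S_j\|_{w,d}\le w_i^{j-1}\|P_i\|_w\le w_i^{j-1}(w_i-1)^2
\]
for $1\le j<k$. Now (\ref{M}) and (\ref{w}) complete the step.

ii)$\Rightarrow$iii). We have $\mu_0=1$. From (\ref{mu}) we get $\|\mu_m\|_{w,d}\le w^m$ by induction on $d$ and, for fixed $d$, on the number of nonzero coordinates of $m$. Indeed, the hypothesis bounds the truncated norm of the right side of (\ref{mu}) by $w^m\|M_{i,k}\|_w$.

iii)$\Rightarrow$iv). The identities $L_y(\xi^m\Psi_\lambda)=\mu_m(\lambda)L_y(\Psi_\lambda)$ hold for $0\le\lambda\le1$. Suppose that $L_y(\Psi_\lambda)=0$ for some such $\lambda$. Then $L_y(\xi^m\Psi_\lambda)=0$ for all $m$. Expanding $1/\Psi_\lambda$ in its Taylor series we get $1=L_y(\Psi_\lambda^{-1}\Psi_\lambda)=0$, a contradiction. Thus the continuous real function $L_y(\Psi_\lambda)$, equal to $1$ at $\lambda=0$, stays positive.
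\end{proof}

The last lemma concerns the entire functions
\[
F_y(h)=L_y(e^{-h\xi})=\sum_{k\ge0}\frac{(-h)^k}{k!}G_k(y),\qquad y\in J.
\]
Put $N_{y,k}(h)=L_y(\xi^ke^{-h\xi})/F_y(h)$, $F=F_2$ and $\sigma=N_{2,1}=-F'/F$.

\begin{lemma}\label{egf}
i) $F$ has a least positive zero $h_0$, and this zero is simple. The series $\sigma(h)=2+(1-q)h+\cdots$ has nonnegative coefficients and radius of convergence $h_0$.

ii) If $N_{y,k}(h)=\sum_jc_jh^j$ and $0<h<h_0$, then $\sum_j|c_j|h^j\le\sigma(h)^k$.
\end{lemma}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\section{Main results\label{main}}

In the first two theorems $R$ is an array with nonnegative entries, and $|\rho|\le R$ means that $|\rho_{ij}|\le R_{ij}$ for all $i\ne j$.

\begin{theorem}\label{fixed}
Let $n\ge2$, $0\le q<1$ and
\[
Z(t)=K(\mathbf 2|-tR,q)=\sum_{(k_{ij})}\ \prod_{i<j}\frac{(-tR_{ij})^{k_{ij}}}{(q)_{k_{ij}}}\prod_iG_{k_i}(2).
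\]
The following are equivalent.

i) $-R$ is $q$-admissible.

ii) $Z(t)>0$ for $0\le t<1$.

iii) Every $\rho$ with $|\rho|\le R$ is $q'$-admissible for every $q'\in[-q,q]$.
\end{theorem}

\begin{proof}
Clearly iii) implies i), and i) implies ii) by Lemma \ref{smooth}. Assume ii). Form $P_i,M_{i,k},\mu_m$ from $\Phi_\rho$, with parameter $q'$ and any $y\in J^n$. Form $\bar P_i,\bar M_{i,k},\bar\mu_m$ from $\Phi_{-R}$, with parameter $q$ and $y=\mathbf 2$. We have
\[
P_i=\prod_{j\ne i}(1-\rho_{ij}\xi_i\xi_j)\ll\prod_{j\ne i}(1+R_{ij}\xi_i\xi_j)=\bar P_i,
\]
as well as $|U_k(y_i/2)|\le U_k(1)$ and $|q'|\le q$. Compare coefficients in (\ref{M}) and then in (\ref{mu}), in the order of induction used for Lemma \ref{crit}. This gives $M_{i,k}\ll\bar M_{i,k}$ and then $\mu_m\ll\bar\mu_m$.

In particular $\bar\mu_m$ has nonnegative coefficients. By Pringsheim's theorem, a finite radius of convergence of such a series is a singular point of its sum. But $\bar\mu_m$ is a function holomorphic in the unit disc divided by $Z(\lambda^2)$, so it has no singularity in $[0,1)$. Hence $\bar\mu_m$, and with it $\mu_m$, converges for $|\lambda|<1$. Lemma \ref{crit}, applied to $\Phi_{t\rho}$, gives $K(y|t\rho,q')>0$ for $0\le t<1$. Let $t\to1$.
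\end{proof}

\begin{remark}
For $q\ge0$ the theorem decides the admissibility of every array that sign changes can make nonpositive. This includes all arrays whose nonzero entries form a forest, for example the tridiagonal ones. It also shows that once $-R$ fails to be admissible for some $q\ge0$, it fails for all larger $q<1$.
\end{remark}

\begin{corollary}
Let $q=0$, $0<r<1$, and let $\zeta_n$ be the largest zero of the probabilistic Hermite polynomial $H_n$. All $n$ dimensional arrays with $|\rho_{ij}|\le r$ are admissible if and only if
\[
(n-2)r+\zeta_n\sqrt r\le1 .
\]
\end{corollary}

\begin{proof}
For $q=0$ we have $G_k(2)=k+1$. So $K(\mathbf 2|-R,0)$ is the derivative $\partial_1\cdots\partial_n$ of $\prod_i\xi_i\prod_{i<j}(1+R_{ij}\xi_i\xi_j)^{-1}$ at $(1,\dots,1)$. The logarithm of this function has no mixed derivatives in three distinct variables. Therefore
\[
K(\mathbf 2|-R,0)\prod_{i<j}(1+R_{ij})=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}\frac{-R_{ij}}{(1+R_{ij})^2}\prod_{i\notin\bigcup\mathcal M}\Big(1-\sum_{j\ne i}\frac{R_{ij}}{1+R_{ij}}\Big),
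\]
where $\mathcal M$ runs over the sets of disjoint pairs. If all $R_{ij}=r$, the right side is a positive multiple of $H_n((1-(n-2)r)/\sqrt r)$. The argument decreases from $+\infty$ as $r$ grows from $0$, and Theorem \ref{fixed} applies.
\end{proof}

If positivity is required for all $q$, the criterion becomes algebraic.

\begin{theorem}\label{allq}
For every $n\ge2$ the following are equivalent.

i) Every $\rho$ with $|\rho|\le R$ is $q$-admissible for every $q\in(-1,1)$.

ii) $-R$ is $q$-admissible for a sequence of values $q\to1$.

iii) There are $w_1,\dots,w_n>1$ such that
\begin{equation}
\prod_{j\ne i}(1+R_{ij}w_iw_j)\le(w_i-1)^2,\qquad i=1,\dots,n.\label{LL}
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{crit} with $\Psi=\Phi_\rho$ shows that iii) implies i), and i) trivially implies ii). Assume ii). We solve (\ref{LL}) separately on each connected component of the graph with edges $\{i,j\}$, $R_{ij}>0$. On an isolated vertex take $w_i=2$. On an isolated edge take $w_i=w_j=2/(1-R_{ij})$.

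Any other component has a vertex $i$ with two neighbours $j,k$. For $0<t<1$, Lemma \ref{limit} provides $w=w(t)$ satisfying (\ref{LL}) with $tR$ in place of $R$. All its coordinates are at least $2$. The inequality at $i$ gives $t^2R_{ij}R_{ik}w_jw_k<1$, so $w_j(t)$ stays bounded as $t\to1$. The inequality at any vertex $l$ gives $tR_{ll'}w_{l'}<w_l$, so boundedness spreads over the component. A limit point of $w(t)$ solves (\ref{LL}) there.
\end{proof}

In dimension $3$ we can treat each matrix individually, whatever its signs. After a permutation and sign changes we may assume that $|c|\le\min(a,b)$.

\begin{theorem}\label{three}
Let $n=3$, $a=\rho_{23}$, $b=\rho_{13}$, $c=\rho_{12}$ and $|c|\le\min(a,b)$. If $c\ge ab$, or if $c<ab$ and
\begin{equation}
\sqrt{ab-c}+\sqrt{2(a+b+2ab)}\le\sqrt{(1+a)(1+b)},\label{abc}
\end{equation}
then $f_{3D}$ is a density for every $q\in(-1,1)$. In all other cases there is $q_0<1$ such that, for every $q\in(q_0,1)$, $f_{3D}$ is negative on a set of positive measure.
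\end{theorem}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

For example, three equal correlations give a density for all $q$ exactly when their common value is at least $-1/8$. The Normal density, which is the case $q=1$, exists for all values above $-1/2$.

\begin{remark}
On the surface $c=qab$ of \cite[Theorem 1]{Sz}, with $a,b\ge0$, the sum in (\ref{ASC}) has two terms. Its least value is $1-4ab/((1-a)(1-b))$, attained at $y=(2,2,-2)$. So that theorem should be read with the restriction $4ab>(1-a)(1-b)$, which the values chosen in its proof satisfy. The restriction is equivalent to $2(a+b+2ab)>(1+a)(1+b)$. Under it (\ref{abc}) fails for every $c<ab$.
\end{remark}

Now we fix $q$ and let the dimension grow. With $F$, $\sigma$ and $h_0$ as in Lemma \ref{egf}, define
\begin{equation}
\gamma(q)=(1-q)\max_{0<h<h_0}\frac h{\sigma(h)}=(1-q)\max_{0<h<h_0}\frac{hF(h)}{-F'(h)}.\label{gamma}
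\end{equation}
Lemma \ref{egf} i) shows that the maximum is attained and that $0<\gamma(q)<1$. For $q=0$ we have $F(h)=(1-h)e^{-h}$ and $\gamma(0)=3-2\sqrt2$. Put $\beta(\rho)=\max_i\sum_{j\ne i}|\rho_{ij}|$.

\begin{theorem}\label{const}
i) If $0\le q<1$, then in every dimension all arrays with $\beta(\rho)\le\gamma(q)$ are $q$-admissible.

ii) If $-1<q<0$ and $0<\beta<\gamma(q)$, then there is $\varepsilon>0$ such that in every dimension all arrays with $\beta(\rho)\le\beta$ and $\max|\rho_{ij}|\le\varepsilon$ are $q$-admissible.

iii) If $-1<q<1$ and $\beta>\gamma(q)$, then for all large $n$ the $n$ dimensional array with all entries $-\beta/(n-1)$ is not $q$-admissible.

Consequently, let $r_n(q)$ be the supremum of those $r\in(0,1)$ for which all $n$ dimensional arrays with $|\rho_{ij}|\le r$ are $q$-admissible. Then
\[
\lim_{n\to\infty}n\,r_n(q)=\gamma(q)\qquad\text{for every }q\in(-1,1).
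\]
\end{theorem}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

The arrays in iii) are positive definite when $\gamma(q)<\beta<1$.

Theorem \ref{fixed} suggests a criterion for arbitrary signs and arbitrary $q$. Say that $\rho$ \emph{passes the vertex test} if $K(y|t\rho,q)>0$ for all $y\in\{-2,2\}^n$ and all $t\in[0,1]$. In general this does not imply admissibility.

\begin{proposition}\label{vertex}
There are positive definite arrays that pass the vertex test but are not $q$-admissible

i) for $n=5$ and every $q\in(-1,1)$,

ii) for $n=3$ and every $q$ sufficiently close to $-1$.
\end{proposition}

\begin{proof}
See Section \ref{proofs}.
\end{proof}

\section{Open Problems\label{open}}

\begin{enumerate}
\item Are i) and ii) of Theorem \ref{fixed} equivalent for $q<0$? The arrays constructed for Proposition \ref{vertex} do not settle this, since sign changes cannot make them nonpositive.

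\item Can the bound on the individual entries be dropped from Theorem \ref{const} ii)? By Theorems \ref{fixed} and \ref{const} i) it is not needed when $\beta\le\gamma(|q|)$.

\item For $n\ge4$, which individual arrays of mixed signs are admissible for all $q$? Lemma \ref{limit}, applied after each sign change, gives necessary conditions.
\end{enumerate}

\section{Proofs\label{proofs}}

\begin{proof}[Proof of Lemma \ref{egf}]
Apply Lemma \ref{rec} with $\psi=e^{-h\xi}$ and $P=e^{(1-q)h\xi}$. Then $M_k=N_{y,k}(h)$ and
\begin{equation}
S_0=\int_{qh}^h\frac{F_y(u)}{F_y(h)}\,du,\qquad S_j=\Lambda_y(h)N_{y,j-1}(qh)\quad(j\ge1),\label{S}
\end{equation}
where $\Lambda_y(h)=F_y(qh)/F_y(h)$. Put $\sigma_y=N_{y,1}=-F_y'/F_y$. Since $M_1=y+S_0$,
\begin{equation}
\sigma_y(h)=y+h\int_q^1\exp\Big(\int_{sh}^h\sigma_y(u)\,du\Big)ds,\qquad\Lambda_y(h)=\exp\int_{qh}^h\sigma_y(u)\,du.\label{sig}
\end{equation}
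We have $\int_{sh}^hu^jdu=(1-s^{j+1})h^{j+1}/(j+1)$, and $1-s^{j+1}\ge0$ on $[q,1]$, also when $q$ is negative. So (\ref{sig}) expresses each Taylor coefficient of $\sigma_y$ after the constant term $y$ as a polynomial with nonnegative coefficients in the earlier ones. Hence
\[
\sigma_y-y\ll\sigma-2,\qquad\Lambda_y\ll\Lambda_2,\qquad\sigma'(0)=1-q.
\]

i) If $F$ had no positive zero, Pringsheim's theorem would make $\sigma$ entire. Then $F$ would be a zero-free entire function of exponential type, and $\sigma$ would be constant. This contradicts $\sigma'(0)\ne0$. So $h_0$ exists, and by Pringsheim's theorem it is the radius of convergence of $\sigma$. In particular $F>0$ on $(-h_0,h_0)$. The relation $M_1=2+S_0$ says that $-F'(h)=2F(h)+\int_{qh}^hF$. Therefore $F'(h_0)<0$.

ii) Let $w=\sigma(h)$. Since $\sigma(u)\le w$ for $|u|\le h$,
\[
w(w-2)=w\int_{qh}^h\frac{F(u)}{F(h)}\,du\ge\int_{qh}^h\frac{-F'(u)}{F(h)}\,du=\Lambda_2(h)-1 .
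\]
Thus, in the norm $\sum|c_j|h^j$, we have $\|S_0\|\le w-2$ and $\|\Lambda_y\|\le(w-1)^2$. The substitution of $qh$ for $h$ does not increase this norm. Now $\|N_{y,k}\|\le w^k$ follows by induction on $k$ from (\ref{M}), (\ref{S}) and (\ref{w}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
If $c=ab$, then $K>0$ by (\ref{ASC}). If $c>ab$, the numbers $r_1=\sqrt{bc/a}$, $r_2=\sqrt{ac/b}$, $r_3=\sqrt{ab/c}$ lie in $(0,1)$ and $\rho_{ij}=r_ir_j$. Lemma \ref{known} ii) and iv) then give
\[
K=\int p_{r_1}(y_1,z)p_{r_2}(y_2,z)p_{r_3}(y_3,z)\,d\nu(z)>0 .
\]

From now on let $\delta=ab-c>0$, so that $a,b>0$. Put $A=(1+a)(1+b)$, $B=a+b+2ab$ and
\[
\chi(s)=\frac{s-1}{s+1}(1-ab-Bs)=A+2B-B(s+1)-\frac{2A}{s+1}.
\]
On $s>1$ the function $\chi$ takes positive values only if $A>2B$, and then its maximum is $(\sqrt A-\sqrt{2B})^2$. Hence (\ref{abc}) holds if and only if $\delta\le\chi(s)$ for some $s>1$. Note also that
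\begin{equation}
w_1=\frac{1+s}{1-bs},\quad w_2=\frac{1+s}{1-as}\quad\Longrightarrow\quad(s^2-1)\frac{1-abw_1w_2}{w_1w_2}=\chi(s).\label{ws}
\end{equation}

\emph{Sufficiency.} Let $s>1$ and $\delta\le\chi(s)$. Then $Bs<1$, so the numbers $w_1,w_2$ in (\ref{ws}) exceed $1$, and $abw_1w_2<1$. For the function $\Psi$ of (\ref{Psi}),
\[
P_1=(1-by_3\xi_1+b^2\xi_1^2)\Big(1+\frac{\delta\xi_1\xi_2}{1-ab\xi_1\xi_2}\Big).
\]
Therefore
\[
\|P_1\|_w\le(1+bw_1)^2\Big(1+\frac{\delta w_1w_2}{1-abw_1w_2}\Big)\le(1+bw_1)^2s^2=(w_1-1)^2 .
\]
In the same way $\|P_2\|_w\le(w_2-1)^2$. Lemma \ref{crit} gives $K>0$ on $J^3$ for every $q$.

\emph{Necessity.} Suppose that $\rho$ is admissible for a sequence $q\to1$. By continuity it is enough to prove (\ref{abc}) for $ta,tb,tc$, where $t<1$ is close to $1$. We denote these numbers by $a,b,c$ again, and still $\delta>0$. Change the sign of the third variable and apply Lemma \ref{limit}. We obtain $w_1,w_2,w_3>1$ with
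\begin{align*}
(w_1-1)^2&=(1-cw_1w_2)(1+bw_1w_3),\\
(w_2-1)^2&=(1-cw_1w_2)(1+aw_2w_3),\\
(w_3-1)^2&=(1+bw_1w_3)(1+aw_2w_3).
\end{align*}
With $D=1-abw_1w_2$ the last equation reads $Dw_3=2+bw_1+aw_2$. So $D>0$ and
\[
1+bw_1w_3=(1+bw_1)^2/D,\qquad1+aw_2w_3=(1+aw_2)^2/D.
\]
Define $s>1$ by $s^2=(1-cw_1w_2)/D=1+\delta w_1w_2/D$. The first two equations become $w_1-1=s(1+bw_1)$ and $w_2-1=s(1+aw_2)$. Thus $w_1,w_2$ are as in (\ref{ws}), and $\delta=\chi(s)$. This proves (\ref{abc}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{const}]
Let $h_*$ attain the maximum in (\ref{gamma}) and put $w=\sigma(h_*)$. Then $\gamma(q)w=(1-q)h_*$. In parts i) and ii) we verify Lemma \ref{crit} ii) for $\Psi=\Phi_\rho$ and an arbitrary $y\in J^n$.

i) Fix $i$ and put $\eta=\frac{\lambda^2}{1-q}\sum_{j\ne i}|\rho_{ij}|\xi_j$. Then $P_i(\lambda\xi)\ll e^{(1-q)\eta\xi_i}$. The series $N_{2,k}(\eta)$ satisfy (\ref{M}) with $y=2$ and with this exponential as $P$. Since $q\ge0$, comparison of coefficients as in Theorem \ref{fixed} gives $M_{i,k}\ll N_{2,k}(\eta)$. As $\|\eta\|_w\le h_*$, Lemma \ref{egf} ii) gives $\|M_{i,k}\|_w\le w^k$.

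ii) Let $v=w\gamma(q)/\beta>w$. Fix $i$ and put $\eta=-\frac{\lambda^2}{1-q}\sum_{j\ne i}\rho_{ij}\xi_j$, so that $\|\eta\|_v\le h_*$. The product of the factors of $\Phi_\rho(\lambda\xi)$ that contain $\xi_i$ is $e^{-\eta\xi_i}\Gamma$, where
\begin{equation}
\Gamma=\exp\sum_{l\ge2}\sum_{j\ne i}\frac{(\lambda^2\rho_{ij}\xi_i\xi_j)^l}{l(1-q^l)}=1+\sum_{l\ge2}\Gamma_l\xi_i^l\label{Gam}
\end{equation}
and the $\Gamma_l$ do not involve $\xi_i$. The exponent has norm at most $\frac\beta{1-|q|}\sum_{l\ge2}\varepsilon^{l-1}v^{2l}$. So $\theta=\|\Gamma-1\|_v$ tends to $0$ with $\varepsilon$, uniformly in $n$ and $\rho$. Now
\[
M_{i,k}=\frac{N_{y_i,k}(\eta)+\sum_{l\ge2}\Gamma_lN_{y_i,k+l}(\eta)}{1+\sum_{l\ge2}\Gamma_lN_{y_i,l}(\eta)},
\]
and $\|N_{y_i,l}(\eta)\|_v\le w^l$ by Lemma \ref{egf} ii). Hence $\|M_{i,k}\|_v\le w^k(1+\theta)/(1-\theta)$. For small $\varepsilon$ this is at most $v^k$ for all $k\ge1$, while $M_{i,0}=1$.

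iii) We use a cavity argument. Suppose that for infinitely many $n$ the array on the indices $0,1,\dots,n$ with all entries $-\beta/n$ is admissible. We must show that $\beta\le\gamma(q)$. Fix $\tau\in(0,1)$ and put
\[
\kappa=\frac{\tau^2\beta}{1-q},\qquad C=\frac6{1-\tau^2},\qquad\bar\xi=\frac{\xi_1+\dots+\xi_n}n .
\]
For $s\in[0,1]$ apply Lemma \ref{smooth} with $y=\mathbf 2$, $\tau_0=s\tau$ and $\tau_1=\dots=\tau_n=\tau$. Denote the resulting functional by $\langle\cdot\rangle_s$. By (\ref{Qb}), $|\langle g\rangle_s|\le\|g\|_C$. Since $|G_k|\le C^k$ on $J$, the maps $L^{(i)}$ do not increase this norm. Error terms below refer to it.

\emph{Step 1: the limit of $\bar\xi$.} Let $V_{n,s}$ be the mean of the variables $Q_1(2|Y_i,\tau)=(2-\tau Y_i)/(1-\tau^2)$, $1\le i\le n$. It lies in $[1,C]$. Expand $\langle\bar\xi^k\rangle_s$ and $\mathbb EV_{n,s}^k$ as averages over $k$-tuples of indices. The terms with distinct indices agree. The others are bounded by $C^k$ and form a fraction $O(1/n)$ of all terms. By dominated convergence,
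\begin{equation}
\langle g(\bar\xi)\rangle_s-\mathbb Eg(V_{n,s})\to0\quad\text{for every entire function }g.\label{V}
\end{equation}
Pass to a subsequence along which $V_{n,0}$ converges in law to a variable $V$.

\emph{Step 2: $\kappa V\le h_0$.} As in (\ref{Gam}), the product of the factors of $\Phi_{\rho'}$ that contain $\xi_0$ is $e^{-s\kappa\bar\xi\xi_0}+O(1/n)$. Applying $L^{(0)}$ to it gives a function $T_s=F(s\kappa\bar\xi)+O(1/n)$. For every real polynomial $g$,
\[
\langle T_s\,g(\bar\xi)^2\rangle_0=\langle T_s\rangle_0\,\langle g(\bar\xi)^2\rangle_s .
\]
The factor $\langle T_s\rangle_0$ is bounded. It is also positive, being a quotient of two positive values of $K$. So (\ref{V}) gives $\mathbb E[F(s\kappa V)g(V)^2]\ge0$. By Weierstrass' theorem, $F(s\kappa u)\ge0$ for all $u$ in the support of $V$ and all $s\in[0,1]$. Since $F$ changes sign at $h_0$, we get $\kappa V\le h_0$ almost surely.

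\emph{Step 3: an equation for $V$.} Take $s=0$. Let $\psi$ be the product of the factors of $\Phi_{\rho'}$ that contain $\xi_1$, and let $I_k=L^{(1)}(\xi_1^k\psi)$. As before,
\[
I_0=F(\kappa\bar\xi)+O(1/n),\qquad I_1=-F'(\kappa\bar\xi)+O(1/n).
\]
Since $L^{(1)}((\xi_1I_0-I_1)\psi)=0$, we have $\langle(\xi_1I_0-I_1)\,g(\bar\xi-\xi_1/n)\rangle_0=0$ for every polynomial $g$. Hence
\[
\big\langle\big(\xi_1F(\kappa\bar\xi)+F'(\kappa\bar\xi)\big)g(\bar\xi)\big\rangle_0\to0 .
\]
By symmetry in $\xi_1,\dots,\xi_n$ the factor $\xi_1$ may be replaced by $\bar\xi$. Then (\ref{V}) shows that $VF(\kappa V)+F'(\kappa V)=0$ almost surely.

Since $F'(h_0)\ne0$, Steps 2 and 3 produce $h\in(0,h_0)$ with $h/\kappa=\sigma(h)$. Therefore $\tau^2\beta=(1-q)h/\sigma(h)\le\gamma(q)$. Letting $\tau\to1$ proves iii).

Finally, i) and ii) give $\liminf nr_n(q)\ge\gamma(q)$, and iii) gives $\limsup nr_n(q)\le\gamma(q)$.
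\end{proof}

\begin{proof}[Proof of Proposition \ref{vertex}]
It is enough to find an array $\rho$ for which $\min_{J^n}K=0$ and $K>0$ at all vertices. Such an array is admissible, hence positive definite. By Lemma \ref{smooth}, $K(\cdot|t\rho,q)>0$ for $0\le t<1$, and $t\rho$ is not admissible for $t>1$. By continuity, $t\rho$ has the required properties for $t$ slightly larger than $1$.

i) Start with three variables whose correlations all equal a small $r>0$. Let $K_3>0$ be their kernel, let $\langle\cdot\rangle$ be the corresponding functional at $y\in J^3$, and put $\omega(y)=\langle\xi_1\xi_2\xi_3\rangle$. Formula (\ref{I}) with $k=0$ gives
\[
\langle\xi_1+r\xi_2+r\xi_3\rangle=y_1+r^2\omega(y),
\]
and two similar relations. So for each real $\theta$ the odd function
\[
\ell(y)=y_1+y_2+\theta y_3+(2+\theta)r^2\omega(y)
\]
equals $\sum_{j=1}^3\alpha_j\langle\xi_j\rangle$ for some constants $\alpha_j$. The function $\omega$ is holomorphic in $(y,r)$ for $|y_i|<3$ and small $|r|$. Using $G_2(y)=y^2-1+q$ we find
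\[
\omega=y_1y_2y_3-r\sum_{k=1}^3y_k\Big(\sum_{j\ne k}y_j^2-1+q\Big)+O(r^2).
\]
Choose $\theta=O(r^2)$ so that $\partial_3\ell(2,2,0)=0$. For small $r$ we have $\partial_1\ell>0$ and $\partial_2\ell>0$ on $J^3$, and $\partial_3^2\ell(2,2,y_3)=-16r^3+O(r^4)<0$. Fix such an $r$. Then $|\ell|$ attains its maximum $\ell_1$ only at $\pm(2,2,0)$, so its maximum $\ell_0$ over the vertices is smaller. Choose $u_1$ with $u_1\ell_0<1<u_1\ell_1$.

Add two more variables, with
\[
\rho_{45}=\tau,\qquad\rho_{j4}=\tfrac14u(1-q)(1-\tau^2)\alpha_j,\qquad\rho_{j5}=0\qquad(j=1,2,3),
\]
where $0\le u\le u_1$ and $\tau$ is close to $1$. By (\ref{LQ}),
\[
\frac K{K_3\,p_\tau(y_4,y_5)}=\sum_{m_1,m_2,m_3\ge0}\langle\xi^m\rangle\,Q_{m_1+m_2+m_3}(y_4|y_5,\tau)\prod_{j=1}^3\frac{\rho_{j4}^{m_j}}{(q)_{m_j}}.
\]
The numbers $\langle\xi^m\rangle$ grow at most polynomially in $m$, uniformly in $y$. By (\ref{Q}), $(1-\tau^2)|Q_k|\le(6/(1-|q|))^k$. So the terms with $m_1+m_2+m_3\ge2$ contribute $O(1-\tau)$. As $\tau\to1$ the sum tends, uniformly in $y$ and $u$, to
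\[
1+\tfrac14u(y_4-y_5)\,\ell(y_1,y_2,y_3).
\]
Thus for $\tau$ near $1$ the kernel is positive at all vertices for all $u\in[0,u_1]$. Its minimum over $J^5$ is positive for $u=0$ and negative for $u=u_1$. Some intermediate $u$ makes the minimum zero.

ii) Take $a=b$, $c=q^2a^2$ and $0\le a^2\le1/2$. The sum in (\ref{ASC}) is
\[
1-(1+q)a^2Q_1(y_1|y_3,a)Q_1(y_2|y_3,a)+qa^4Q_2(y_1|y_3,a)Q_2(y_2|y_3,a).
\]
By (\ref{Q}), as $q\to-1$ it tends, uniformly in $y$ and $a$, to
\[
1-\frac{a^4(X_1-a^2X_3)(X_2-a^2X_3)}{(1-a^4)^2},\qquad X_i=y_i^2-2 .
\]
At the vertices this equals $1-4a^4/(1+a^2)^2\ge5/9$. At $y=(2,2,0)$ and $a^2=1/2$ it equals $-3$. Since $K=1$ for $a=0$, for each $q$ near $-1$ some intermediate value of $a$ gives the array we need.
\end{proof}

\end{document}
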